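\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[The automorphism group of a Schubert variety]{A short proof of Kannan's theorem on the automorphism group of a Schubert variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(w)$ be a Schubert variety in the flag variety of a complex simple adjoint group $G$, and let $P_w$ be its stabiliser. For $G$ simply laced and $X(w)$ smooth, Kannan proved that $P_w$ maps onto $\mathrm{Aut}^0(X(w))$, and that this map is an isomorphism exactly when $w^{-1}$ makes the highest root negative. We give a short proof, valid for every $w$, in which highest weight vectors for $SL_2$ replace the vanishing of cohomology (see Theorem 4.2). The method also gives short proofs of Kannan's vanishing theorem and of his results in the non simply laced case (see Theorems 6.1 and 6.2).
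\end{abstract}

\maketitle

\section{Introduction}

For a complex projective variety $X$, the identity component $\mathrm{Aut}^0(X)$ of the automorphism group is an algebraic group whose Lie algebra is the space of global derivations of $\cO_X$ (see \cite[Theorem 3.7 and Lemma 3.4]{MO}). For the flag variety $G/B$ of a simple adjoint group $G$, this group is $G$ itself (see \cite{Dem}). Kannan \cite{Kan} determined it for the smooth Schubert varieties in $G/B$ when $G$ is simply laced. Our purpose is to prove his theorem by elementary means.

Let $X(w)\subset G/B$ be a Schubert variety, let $P_w\subset G$ be its stabiliser, and put $A_w=\mathrm{Aut}^0(X(w))$. The group $P_w$ is parabolic, hence connected, so its action gives a homomorphism $\phi_w:P_w\to A_w$. Write $\alpha_0$ for the highest root. The main theorem is \cite[Theorem 4.2]{Kan}, which we state without the hypothesis of smoothness.

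\begin{theorem}[see Theorem 4.2]\label{thm:A}
If $G$ is simply laced, then $\phi_w$ is surjective. It is an isomorphism if and only if $w^{-1}(\alpha_0)<0$.
\end{theorem}

We also reprove the other three theorems of that paper, \cite[Theorems 4.1, 6.5 and 6.6]{Kan}. Here $T_{G/B}$ stands for the tangent bundle of $G/B$ and for its restrictions.

\begin{theorem}[see Theorems 6.1 and 6.2]\label{thm:B}
Let $G$ be of any type. Then $H^i(X(w),T_{G/B})=0$ for $i\geq 1$. Moreover, each of the following is equivalent to $w^{-1}(\alpha_0)<0$:
\begin{enumerate}
\item $\phi_w$ is injective;
\item $H^0(X(w),T_{G/B})$ has a $B$-submodule isomorphic to $\g=\mathrm{Lie}(G)$;
\item (for simply laced $G$) the $B$-module $H^0(X(w),T_{G/B})$ is isomorphic to $\g$.
\end{enumerate}
\end{theorem}

The difficulty in Theorem \ref{thm:A} lies in showing that the natural map
\[
r_w:\g\longrightarrow H^0(X(w),T_{G/B})
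\]
is onto. In \cite[Lemmas 3.3--3.5]{Kan}, which go back to the preprint \cite{Kan0}, this is deduced from the vanishing of $H^1$ for the bundle associated to $\mathrm{Lie}(B)$. That argument needs the rationality of the Bott--Samelson resolution, the Leray spectral sequence, and the classification of indecomposable modules over a Borel subgroup of $SL_2$. Its core is an induction that follows five kinds of indecomposable summands, for all simple roots at once. The criterion for injectivity then uses the Demazure character formula. Theorem \ref{thm:A} was later extended to singular Schubert varieties and to partial flag varieties (see \cite[Section 2]{KS} and \cite[Theorem 4.1]{NPS}). Both extensions quote \cite[Lemma 3.5]{Kan} for the surjectivity, and we know of no earlier proof that avoids it.

Our proof of Theorem \ref{thm:A} uses none of these tools, and no higher cohomology. Write $w=s_\alpha v$ with $\alpha$ simple and $l(v)<l(w)$. The copy of $SL_2$ attached to $\alpha$ acts on $X(w)$, so it is enough to lift the highest weight vectors of $H^0(X(w),T_{G/B})$ to $\g$. Such a section is determined by its restriction to $X(v)$, where by induction it agrees with an element $\xi\in\g$ of the same weight. It remains to see that $\xi$ can be taken to be a highest weight vector too. In non-zero weight this is forced by the equality of root lengths. In weight zero it holds after adding, if necessary, a multiple of a fundamental coweight.

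Several ingredients are kept from \cite{Kan}: the map $r_w$, induction on length, the appearance of fundamental coweights, the use of the unique $B$-stable line in $\g$, and the special role of short roots in the non simply laced case. So is the passage from $r_w$ to $\phi_w$, which is credited there to the referee. Determining an invariant section from its values on a subset with dense saturation is a standard device in Borel--Weil theory (compare \cite[II.2.2]{Jan}). The new steps are Lemma \ref{lem:lift} and its refinement, Lemma \ref{lem:coker}.

The paper is arranged as follows. Section 2 fixes notation. Sections 3 and 4 contain the whole proof of Theorem \ref{thm:A}. Sections 5 and 6 are needed only for Theorem \ref{thm:B}.

\section{Notation and preliminaries}

General references are \cite{Hum} and \cite{Jan}. Throughout, $G$ is a simple adjoint group over $\mathbb{C}$, with a maximal torus $T$ and a Borel subgroup $B\supset T$. Their Lie algebras are $\g$, $\mathfrak{h}$ and $\mathfrak{b}$. As in \cite{Kan}, the roots of $B$ are the \emph{negative} roots. We write $R\supset R^+\supset S$ for the sets of roots, positive roots and simple roots, $W$ for the Weyl group, and $l$ for its length function. We fix a $W$-invariant scalar product and put $\langle\mu,\alpha\rangle=2(\mu,\alpha)/(\alpha,\alpha)$.

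The weight spaces of $\g$ are denoted by $\g_\mu$, so that $\g_0=\mathfrak{h}$. For $\beta\in R$, let $x_\beta$ span $\g_\beta$ and put $U_\beta=\exp(\g_\beta)$. For $\alpha\in S$, let $P_\alpha$ be the minimal parabolic subgroup generated by $B$ and $U_\alpha$, and let $L_\alpha\supset T$ be its Levi subgroup. The fundamental coweight $h(\alpha)\in\mathfrak{h}$ is the element on which $\alpha$ takes the value $1$ and the other simple roots vanish.

\subsection*{Schubert varieties}
Let $o$ be the base point of $G/B$, and let $X(w)=\overline{Bwo}$ with its reduced structure. If $w=s_\alpha v$ with $\alpha\in S$ and $l(w)=l(v)+1$, then
\begin{equation}\label{eq:step}
X(w)=P_\alpha X(v)=\overline{U_\alpha X(v)}.
\end{equation}
Indeed, $P_\alpha X(v)$ is closed because $P_\alpha/B$ is complete, both $Bs_\alpha B$ and $U_\alpha B$ are dense in $P_\alpha$, and $Bs_\alpha BvB=BwB$. By iteration, a reduced expression $v=s_{\gamma_1}\cdots s_{\gamma_k}$ gives
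\begin{equation}\label{eq:word}
X(v)=P_{\gamma_1}\cdots P_{\gamma_k}o=\overline{U_{\gamma_1}\cdots U_{\gamma_k}o}.
\end{equation}

\subsection*{Vector fields}
The space $M_w=H^0(X(w),T_{G/B})$ is a finite dimensional rational $P_w$-module. If $X(v)\subset X(w)$, the restriction $M_w\to M_v$ is equivariant for $P_w\cap P_v$, and in particular for $B$.

We regard $\xi\in\g$ as the vector field $y\mapsto\frac{d}{dt}\big|_{t=0}\exp(t\xi)y$ on $G/B$. Restricting it to $X(w)$ defines the $P_w$-equivariant map $r_w:\g\to M_w$. Evaluation at $wo$ identifies the tangent space of $G/B$ at that point with $\g/w(\mathfrak{b})$. Thus this tangent space has weights $w(R^+)$, and $x_\beta$ is non-zero at $wo$ exactly when $w^{-1}(\beta)>0$.

\subsection*{Highest weight vectors}
A highest weight vector in a finite dimensional $L_\alpha$-module is a non-zero $U_\alpha$-invariant eigenvector of $T$. By the representation theory of $SL_2$, every such module is a direct sum of irreducible ones, each generated by a highest weight vector. If $\sigma$ is a highest weight vector of weight $\mu$, then $n=\langle\mu,\alpha\rangle\geq 0$, we have $x_{-\alpha}^{n+1}\sigma=0$, and the submodule generated by $\sigma$ has weights $\mu,\mu-\alpha,\dots,\mu-n\alpha$. Since $(\mu,\alpha)\geq 0$, we also have
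\begin{equation}\label{eq:length}
|\mu+\alpha|>|\mu|.
\end{equation}

\section{Global sections in the simply laced case}

In this section we show that $r_w$ is onto when $G$ is simply laced. The inductive step is the following lemma, which holds in every type.

\begin{lemma}\label{lem:lift}
Let $w=s_\alpha v$ with $\alpha\in S$ and $l(w)=l(v)+1$. Let $\sigma\in M_w$ be a highest weight vector for $L_\alpha$, of weight $\mu$, whose restriction to $X(v)$ lies in $r_v(\g)$. If $\mu$ and $\mu+\alpha$ are not both roots, then $\sigma\in r_w(\g)$.
\end{lemma}

\begin{proof}
Since $r_v$ is $T$-equivariant, we have $\sigma|_{X(v)}=r_v(\xi)$ for some $\xi\in\g_\mu$. It suffices to find such a $\xi$ with $[x_\alpha,\xi]=0$. For then $\sigma-r_w(\xi)$ is $U_\alpha$-invariant and vanishes on $X(v)$, so it is zero by \eqref{eq:step}.

Suppose that $\mu\neq 0$. By \eqref{eq:length}, $\mu+\alpha\neq 0$ as well. The hypothesis therefore says that $\g_\mu=0$ or $\g_{\mu+\alpha}=0$, and so $[x_\alpha,\xi]=0$.

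Suppose that $\mu=0$. Then $\xi\in\mathfrak{h}$ and $[x_\alpha,\xi]=-\alpha(\xi)x_\alpha$. Fix a reduced expression $v=s_{\gamma_1}\cdots s_{\gamma_k}$.

\emph{Case 1: $\alpha$ is one of the $\gamma_j$.} By \eqref{eq:word}, $X(v)$ contains the $U_\alpha$-stable curve $Z=P_\alpha o$. Hence $\xi|_Z=\sigma|_Z$ is $U_\alpha$-invariant, and so $[x_\alpha,\xi]$ vanishes on $Z$. As $x_\alpha$ is non-zero at $o$, we get $\alpha(\xi)=0$.

\emph{Case 2: $\alpha$ is not one of the $\gamma_j$.} The vector field $h(\alpha)$ is invariant under every $U_{\gamma_j}$ and vanishes at $o$. By \eqref{eq:word}, it vanishes on $X(v)$. We may therefore replace $\xi$ by $\xi-\alpha(\xi)h(\alpha)$, which commutes with $x_\alpha$.
\end{proof}

\begin{proposition}\label{prop:onto}
If $G$ is simply laced, then $r_w:\g\to M_w$ is surjective for all $w\in W$.
\end{proposition}

\begin{proof}
We use induction on $l(w)$. For $w=1$, the map is the projection $\g\to\g/\mathfrak{b}$. Otherwise write $w=s_\alpha v$ as in Lemma \ref{lem:lift}, so that $r_v$ is surjective. Let $\sigma\in M_w$ be a highest weight vector for $L_\alpha$, of weight $\mu$. All roots have the same length, so $\mu$ and $\mu+\alpha$ are not both roots, by \eqref{eq:length}. Hence $\sigma\in r_w(\g)$ by Lemma \ref{lem:lift}. Thus the $L_\alpha$-submodule $r_w(\g)$ contains every highest weight vector of $M_w$, and so it equals $M_w$.
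\end{proof}

\section{The main result in the simply laced case}

We first settle injectivity. Again the lemma holds in every type.

\begin{lemma}\label{lem:inj}
For $w\in W$, the following are equivalent:
\begin{enumerate}
\item $w^{-1}(\alpha_0)<0$;
\item $r_w$ is injective;
\item $\phi_w$ is injective;
\item $M_w$ contains a $B$-stable line of weight $-\alpha_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $\xi\in\g$ vanishes on $X(w)$ exactly when $\exp(\mathbb{C}\xi)$ fixes $X(w)$ pointwise. So $\ker r_w$ is the Lie algebra of $\ker\phi_w$.

(1)$\Rightarrow$(2). If the $B$-module $\ker r_w$ is non-zero, it contains a $B$-stable line. The only such line in the irreducible $G$-module $\g$ is the lowest weight space $\g_{-\alpha_0}$. But $x_{-\alpha_0}$ is non-zero at $wo$, by (1).

(2)$\Rightarrow$(3). The kernel of $\phi_w$ is a finite normal subgroup of the connected group $P_w$, hence central in $P_w$. An element that centralises $B$ lies in $C_G(T)=T$ and in the kernel of every root. It is trivial because $G$ is adjoint.

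(3)$\Rightarrow$(4). We have $\ker r_w=0$, so $r_w(\g_{-\alpha_0})$ is such a line.

(4)$\Rightarrow$(1). Let $\sigma$ span the line. Its zero set is a proper closed $B$-stable subset of $X(w)$, so it misses $wo$. Then $\sigma(wo)$ is a non-zero tangent vector of weight $-\alpha_0$, and so $-\alpha_0\in w(R^+)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be simply laced and let $w\in W$.
\begin{enumerate}
\item The homomorphism $\phi_w:P_w\to A_w$ is surjective.
\item It is an isomorphism if and only if $w^{-1}(\alpha_0)<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $D\in\mathrm{Lie}(A_w)$, viewed as a derivation of $\cO_{X(w)}$. The map $f\mapsto D(f|_{X(w)})$ is a derivation from $\cO_{G/B}$ to $\cO_{X(w)}$, that is, an element of $M_w$. By Proposition \ref{prop:onto}, there is $\xi\in\g$ such that
\[
(\xi f)|_{X(w)}=D(f|_{X(w)})
\]
for every local function $f$ on $G/B$. In particular, $\xi$ preserves the ideal sheaf of $X(w)$. If $f$ is a section of this ideal near $y\in X(w)$, then all the Taylor coefficients $(\xi^mf)(y)/m!$ of $t\mapsto f(\exp(t\xi)y)$ are zero. So $\exp(t\xi)y\in X(w)$ for small $t$, and hence for all $t$ by analytic continuation. Therefore $\xi\in\mathrm{Lie}(P_w)$ and $d\phi_w(\xi)=D$. Thus $d\phi_w$ is surjective, and so is $\phi_w$, since $A_w$ is connected.

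(2) A bijective homomorphism of complex algebraic groups is an isomorphism. Now apply (1) and Lemma \ref{lem:inj}.
\end{proof}

\begin{remark}
The same proof gives the extension of Theorem \ref{thm:main} due to Kannan and Saha \cite{KS}, in which $G/B$ is replaced by $G/Q$ for a parabolic subgroup $Q\supset B$, and $w$ has minimal length in its coset $wW_Q$. Only two points change.

In Case 1 of Lemma \ref{lem:lift}, choose $j$ with $\gamma_j=\alpha$, put $u=s_{\gamma_j}\cdots s_{\gamma_k}$, and take $Z=X(u)\subset X(v)$. This variety is $U_\alpha$-stable. Since $u$ and $s_\alpha u$ are minimal in their cosets, $Z=\overline{U_\alpha X(s_\alpha u)}$ is strictly larger than $X(s_\alpha u)$. So $x_\alpha$ does not vanish identically on $Z$, as required.

In Lemma \ref{lem:inj}, the tangent weights at $wo$ become $w(R^+\setminus R_Q^+)$, where $R_Q^+$ is the set of positive roots of $Q$. Since $w(R_Q^+)\subset R^+$, they still include $-\alpha_0$ exactly when $w^{-1}(\alpha_0)<0$.
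\end{remark}

\section{Global sections in the non simply laced case}

When there are two root lengths, $r_w$ need not be onto (see \cite[Remark 6.7]{Kan}). However, Lemma \ref{lem:lift} still controls the cokernel $C_w=M_w/r_w(\g)$. Call a root \emph{short} if some root is strictly longer, and let $\Sigma$ be the set of short negative roots not in $-S$. With this convention we may allow $G$ to be simply laced, in which case $\Sigma$ is empty. For $\mu\in\Sigma$ and $\alpha\in S$ we have $|\mu|\leq|\alpha|$ and $\mu\neq\pm\alpha$, so
\begin{equation}\label{eq:small}
\langle\mu,\alpha\rangle\in\{-1,0,1\}.
\end{equation}

\begin{lemma}\label{lem:coker}
For all $w\in W$, every weight of $C_w$ belongs to $\Sigma$.
\end{lemma}

\begin{proof}
We use induction on $l(w)$, starting from $C_1=0$. Write $w=s_\alpha v$ as in Lemma \ref{lem:lift}. Let $N$ be an irreducible summand of an $L_\alpha$-stable complement to $r_w(\g)$ in $M_w$. Let $\sigma\in N$ be a highest weight vector, of weight $\mu$, and put $n=\langle\mu,\alpha\rangle$. It suffices to show that $\mu\in\Sigma$. Indeed, then $n\leq 1$ by \eqref{eq:small}, and if $n=1$ the other weight $s_\alpha(\mu)=\mu-\alpha$ of $N$ also lies in $\Sigma$.

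If $\sigma|_{X(v)}\notin r_v(\g)$, then $\mu$ is a weight of $C_v$, and we are done by induction. So assume that $\sigma|_{X(v)}=r_v(\xi)$ with $\xi\in\g_\mu$. Here $\xi\neq 0$, since otherwise $\sigma=0$ by \eqref{eq:step}. By Lemma \ref{lem:lift}, both $\mu$ and $\mu+\alpha$ are roots. Hence $\mu\neq\pm\alpha$, and $\mu$ is short by \eqref{eq:length}. Consider the root
\[
\nu=s_\alpha(\mu+\alpha)=\mu-(n+1)\alpha .
\]
The root spaces along the $\alpha$-string through $\mu$ form an irreducible $L_\alpha$-module, so $\eta=(\mathrm{ad}\,x_{-\alpha})^{n+1}\xi$ spans $\g_\nu$. Since $x_{-\alpha}\in\mathfrak{b}$, equivariance gives
\[
r_v(\eta)=(x_{-\alpha}^{n+1}\sigma)|_{X(v)}=0 .
\]
In particular $\eta$ vanishes at $o$, so $\nu<0$. Also $\nu\neq-\alpha$, because $\mu\neq 0$. Therefore $\mu+\alpha=s_\alpha(\nu)$ is negative. Thus the short root $\mu=(\mu+\alpha)+(-\alpha)$ is a sum of two negative roots, and so $\mu\in\Sigma$.
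\end{proof}

\section{Main results in arbitrary type}

In this section $G$ is of any type. For a finite dimensional $B$-module $V$, let $\cL(V)$ be the associated vector bundle on $G/B$, and put $H^i(w,V)=H^i(X(w),\cL(V))$. Thus $T_{G/B}=\cL(\g/\mathfrak{b})$.

The vanishing theorem needs one more standard fact: the cohomology of a vector bundle on $X(w)$ is unchanged by pull-back to a Bott--Samelson resolution (see \cite[Theorem 3.3.4]{BK}). If $w=s_\alpha v$ with $l(w)=l(v)+1$, one such resolution is $P_\alpha\times^B\widetilde{X}(v)$, where $\widetilde{X}(v)$ is a Bott--Samelson resolution of $X(v)$. The Leray spectral sequence of its projection to $P_\alpha/B\cong\mathbb{P}^1$ gives exact sequences
\begin{equation}\label{eq:leray}
0\to H^1(s_\alpha,H^{i-1}(v,V))\to H^i(w,V)\to H^0(s_\alpha,H^i(v,V))\to 0 .
\end{equation}

\begin{theorem}
Let $w\in W$.
\begin{enumerate}
\item For all $i\geq 1$, we have $H^i(X(w),T_{G/B})=0$.
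\item The $B$-module $M_w$ contains a copy of $\g$ if and only if $w^{-1}(\alpha_0)<0$.
\item For simply laced $G$, we have $M_w\cong\g$ as $B$-modules if and only if $w^{-1}(\alpha_0)<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is clear for $w=1$. By induction and \eqref{eq:leray} with $V=\g/\mathfrak{b}$, we need only show that $H^1(s_\alpha,M_v)=0$. Consider the exact sequence of $B$-modules
\[
0\to r_v(\g)\to M_v\to C_v\to 0 .
\]
On $P_\alpha/B\cong\mathbb{P}^1$, the bundle $\cL(r_v(\g))$ is a quotient of the trivial bundle $\cL(\g)$, so its $H^1$ is zero. By Lemma \ref{lem:coker} and \eqref{eq:small}, the bundle $\cL(C_v)$ has a filtration whose quotients are line bundles of degree at least $-1$. So its $H^1$ is zero too, and (1) follows.

(2) and (3). If $w^{-1}(\alpha_0)<0$, then $r_w$ is injective by Lemma \ref{lem:inj}. For simply laced $G$ it is then bijective, by Proposition \ref{prop:onto}. Conversely, a copy of $\g$ in $M_w$ contains a $B$-stable line of weight $-\alpha_0$, so $w^{-1}(\alpha_0)<0$ by Lemma \ref{lem:inj}.
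\end{proof}

\begin{theorem}
For $w\in W$, the homomorphism $\phi_w$ is injective if and only if $w^{-1}(\alpha_0)<0$.
\end{theorem}

\begin{proof}
This is the equivalence of (1) and (3) in Lemma \ref{lem:inj}, which was proved in every type.
\end{proof}

\end{document}
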